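\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\bu{\bullet}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Non-formal Hamiltonian Actions on Toric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Hamiltonian circle action on a toric K\"ahler manifold of real
dimension ten which has a non-formal fixed component and a non-formal
symplectic quotient. Among simply connected manifolds, no smaller dimension
allows such a quotient. A single toric manifold, with varying K\"ahler form,
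has smooth quotients of infinitely many rational homotopy types, all with the
same cohomology ring. Every non-trivial compact connected Lie group $G$ has a
Hamiltonian action on a toric manifold which is not $G$-formal.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how much of the formality of a K\"ahler manifold is seen
by its Hamiltonian symmetries. Compact K\"ahler manifolds are formal
\cite{DGMS}. Lillywhite \cite{Lil} calls a $G$-space \emph{$G$-formal} when its
Borel construction is formal over $R=H^\bu(BG)$. He proved that a holomorphic
action of a compact connected Lie group on a compact K\"ahler manifold is
$G$-formal, provided the spectral sequence of the Borel fibration degenerates.
This degeneration holds for every Hamiltonian action, holomorphic or not
\cite{Kir}. One may therefore ask whether it is enough that the manifold be
K\"ahler and the action be Hamiltonian for the K\"ahler form. The same question
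arises for the formality of fixed components and symplectic quotients, which
are K\"ahler when the action preserves the K\"ahler structure.

We shall show that the answer is no in all three cases, even for toric
manifolds with toric K\"ahler forms. Let $Y_k$ be the blow-up of $(\P^1)^3$ at
$k$ of its eight torus-fixed points. On $\P^2\times Y_2$ we construct a
semifree Hamiltonian circle action which is not $S^1$-formal, and whose
minimum, like the quotients just above it, is a non-formal simply connected
$8$-manifold (Theorem \ref{main}). Every non-trivial compact connected Lie
group has a Hamiltonian action on a toric manifold which is not $G$-formal
(Theorem \ref{allG}). Non-formal quotients of simply connected K\"ahler
manifolds by Hamiltonian circle actions exist in exactly the even dimensions
$\dim M\ge10$ (Theorem \ref{dimension}). Finally, $\P^2\times Y_8$ has quotients
of infinitely many rational homotopy types, all with the same cohomology ring
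(Theorem \ref{infinite}). For formal spaces, by contrast, the cohomology ring
determines the rational homotopy type.

Hamiltonian actions which preserve no K\"ahler structure go back to Tolman
\cite{Tol}, and Goertsches, Konstantis and Zoller \cite{GKZ} found such actions
on manifolds which are themselves K\"ahler. These examples are simply connected
of dimension six, so the manifolds and their quotients are formal. Lin
\cite{Lin} constructed Hamiltonian manifolds with the strong Lefschetz property
whose quotients lack it, but his manifolds are not K\"ahler. Non-formal simply
connected symplectic manifolds are due to Babenko and Taimanov \cite{BT}, and
in dimension eight to Fern\'andez and Mu\~noz \cite{FM}. Such a manifold $N$ is
a quotient of $N\times S^2$, but then the ambient manifold is not formal either.
We know of no earlier example of a K\"ahler manifold with a non-formal
Hamiltonian fixed component or smooth symplectic quotient. For other notions of
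formality for group actions, see \cite{AZ}.

The construction blows up $B\times Q$ along disjoint sections over $B$. The
idea of letting a blown-up point move in a family was used by K\c{e}dra
\cite{Ked}, and the symplectic forms come from Thurston's argument \cite{Thu}.
Our observation is that sections which are linked in $B\times Q$ become
unlinked in $B\times Q\times\P^1$, although not equivariantly for the rotation
of $\P^1$. The blow-up of the larger space is therefore standard, while one of
its fixed components remembers the linking. We detect the linking by a special
case of the pentagonal Massey tensor of Nagy and Nordstr\"om \cite{NN}.

Two questions remain open here. The K\"ahler form in Theorem \ref{infinite}
depends on the action, and we do not show that one form serves for infinitely
many of the quotients. Nor do we decide whether $G$-formality itself can fail
on a simply connected K\"ahler manifold of dimension less than ten.

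Throughout, $G$ is a compact connected Lie group with maximal torus $T$,
cohomology has real coefficients, and $\P^n$ is complex projective space. A
toric manifold is a smooth projective toric variety, and a toric K\"ahler form
is one invariant under the compact torus. Dimensions are real unless stated
otherwise. The construction of the symplectic forms is deferred to an appendix.

\section{Formality and pentagonal products}

A CDGA will mean a commutative differential graded algebra over $\R$ in
non-negative degrees. It is \emph{formal} if a chain of quasi-isomorphisms
joins it to its cohomology. We write $A^\bu(M)$ for the de Rham algebra of a
manifold $M$. If $M$ is formal over $\mathbb Q$, then $A^\bu(M)$ is formal.

\begin{definition}
A CDGA $A$ is \emph{even} if $H^{odd}(A)=0$. A \emph{pentagon} in an even CDGA
is a sequence $a=(a_i)_{i\in\Z/5}$ of homogeneous cohomology classes such that
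$a_ia_{i+1}=0$ for all $i$. Choose cocycles $\alpha_i$ representing $a_i$ and
elements $\xi_i$ with $d\xi_i=\alpha_i\alpha_{i+1}$, and put
\begin{equation}\label{Phi}
\Phi=\sum_{i\in\Z/5}\alpha_i\,\xi_{i+1}\,\xi_{i+3}.
\end{equation}
The \emph{pentagonal product} $\langle a\rangle$ is the class of $\Phi$.
\end{definition}

The next lemma is in the spirit of \cite{NN}. We prove it because we need it
for classes of arbitrary even degree.

\begin{lemma}
The element $\Phi$ is a cocycle, and its class is independent of the choices.
\end{lemma}

\begin{proof}
The $\alpha_i$ have even degree and the $\xi_i$ have odd degree. The two terms
of $\Phi$ containing $\xi_j$ add up to $\xi_j\zeta_j$, where
$$
\zeta_j=\alpha_{j+4}\,\xi_{j+2}-\alpha_{j+2}\,\xi_{j+3}.
$$
We have $d\zeta_j=0$. In $d\Phi$ the element $\xi_j$ is multiplied by
$-d\zeta_j$, so $d\Phi=0$.

Two choices of $\xi_j$ differ by a cocycle of odd degree, which is exact. Since
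$\zeta_j$ is closed, the two resulting cocycles differ by an exact element.

Now replace $\alpha_0$ by $\alpha_0+d\gamma$. We may replace $\xi_0$ by
$\xi_0+\gamma\alpha_1$ and $\xi_4$ by $\xi_4+\gamma\alpha_4$. Each term of
$\Phi$ contains exactly one of $\alpha_0,\xi_0,\xi_4$, so $\Phi$ changes by
\begin{align*}
d\gamma\,\xi_1\xi_3+\gamma\alpha_1\zeta_0+\gamma\alpha_4\zeta_4
&=d\gamma\,\xi_1\xi_3-\gamma\alpha_1\alpha_2\xi_3+\gamma\alpha_3\alpha_4\xi_1\\
&=d(\gamma\,\xi_1\xi_3).
\end{align*}
The other $\alpha_i$ are treated in the same way, by cyclic symmetry.
\end{proof}

\begin{lemma}\label{properties}
Pentagonal products have the following properties.
\begin{enumerate}
\item They are preserved by maps of even CDGAs.
\item They all vanish in a formal even CDGA.
\item If $r$ is a homogeneous class, then
$\langle(ra_i)_i\rangle=r^5\langle a\rangle$.
\item Let $N$ be a closed oriented $8$-manifold with $H^{odd}(N)=0$. There is a
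polynomial function on $H^2(N)^5$ whose value on each pentagon $a$ is
$\int_N\langle a\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. If $d=0$ we may take all $\xi_i=0$, so (2) follows from (1).
For (3), let $\rho$ represent $r$ and use $\rho\alpha_i$ and $\rho^2\xi_i$. For
(4), choose the representing forms linearly in the class, and choose the
primitives linearly on the kernel of $S^2H^2(N)\to H^4(N)$. Extend the latter
linear map to $S^2H^2(N)$ in any way and integrate \eqref{Phi}.
\end{proof}

\section{$G$-formality and fixed points}

Let $G$ act smoothly on a closed manifold $M$, and let $A_G^\bu(M)$ be the
Cartan complex. The action is \emph{$G$-formal} if $A^\bu_G(M)$ is joined to
$H_G^\bu(M)$ by quasi-isomorphisms of algebras over $H^\bu(BG)$. In particular,
$A_G^\bu(M)$ is then a formal CDGA. We shall use the fact that a $G$-formal
action is $T$-formal \cite[Proposition 4.7]{Lil}.

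St\c{e}pie\'n and Tralle \cite{ST} used localization to pass triple Massey
products from a fixed component to equivariant cohomology. The same idea
applies to pentagons.

\begin{proposition}\label{fixed}
Let $G$ act on a closed manifold $M$ with $H^{odd}(M)=0$, and let $F$ be a
component of $M^T$. Then $H^{odd}(F)=0$. If $M$ is $G$-formal, then every
pentagonal product in $A^\bu(F)$ vanishes.
\end{proposition}

\begin{proof}
Put $R=H^\bu(BT)$. The spectral sequence of the Borel fibration degenerates for
degree reasons, so $H_T^\bu(M)$ is a free $R$-module in even degrees. By the
localization theorem, the restriction
$$
H_T^\bu(M)\to R\otimes H^\bu(M^T)
$$
is injective, and its cokernel is annihilated by some non-zero homogeneous
$r\in R$. Hence $H^{odd}(F)=0$.

Let $a$ be a pentagon in $A^\bu(F)$. There are classes
$\tilde a_i\in H_T^\bu(M)$ which restrict to $ra_i$ on $F$ and to zero on the
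other components. By injectivity they form a pentagon $\tilde a$. If $M$ is
$G$-formal, then it is $T$-formal, and $\langle\tilde a\rangle=0$. By Lemma
\ref{properties}, the restriction of this class to $R\otimes H^\bu(F)$ is
$r^5\otimes\langle a\rangle$. Thus $\langle a\rangle=0$.
\end{proof}

\section{Generalities concerning fibrewise blow-ups}

Let $Q$ be a simply connected compact K\"ahler manifold of complex dimension at
least two, and let $C_k(Q)$ be the space of ordered $k$-tuples of distinct
points of $Q$. Blowing up $C_k(Q)\times Q$ along the $k$ tautological sections
gives a bundle over $C_k(Q)$ whose fibre over $(q_1,\dots,q_k)$ is the blow-up
of $Q$ at these points. For a smooth map $c=(c_1,\dots,c_k):B\to C_k(Q)$, we
write $N_c\to B$ for the pull-back of this bundle.

We shall realize $N_c$ as a fixed component. Let $V$ be a unitary
representation of $G$, of complex dimension $m$, with a non-zero weight
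$\lambda$ of multiplicity one. Let $G$ act trivially on $\C^m$ and on $Q$, and
put
$$
W=\P(V\oplus\C^m),\qquad P=Q\times W.
$$
Let $Gr$ be the Grassmannian of complex $m$-planes in $V\oplus\C^m$. Define
$\mathcal S\subset(Q\times Gr)^k$ to be the set of tuples $(q_i,L_i)_i$ for
which the submanifolds $\{q_i\}\times\P(L_i)$ of $P$ are pairwise disjoint. It
is the complement of a proper analytic subset, so it is connected. Blowing up
$\mathcal S\times P$ along the $k$ tautological submanifolds gives a proper
holomorphic submersion $\mathcal U\to\mathcal S$. Its fibre $Y(s)$ over
$s=(q_i,L_i)_i$ is the blow-up of $P$ along the $\{q_i\}\times\P(L_i)$.

Fix a compact group $\Gamma_Q$ of holomorphic isometries of $Q$. The group
$\Gamma=\Gamma_Q\times U(V\oplus\C^m)$ acts on $\mathcal S$ and on
$\mathcal U$, and $G$ acts through its representation in the second factor.

Given $c:B\to C_k(Q)$, define $s_0:B\to\mathcal S$ by
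$s_0(b)=(c_i(b),V)_i$, and put $M_c=s_0^*\,\mathcal U$. Since $G$ fixes each
point $s_0(b)$, it acts on $M_c$, preserving the fibres over $B$.

\begin{theorem}\label{hide}
Let $B$ be a simply connected compact K\"ahler manifold. Suppose that each
$c_i:B\to Q$ is homotopic to a holomorphic map. Then $M_c$ has a symplectic
form $\omega$ for which the action of $G$ is Hamiltonian, and $(M_c,\omega)$ is
symplectomorphic to a K\"ahler manifold.

If each $c_i$ is null-homotopic and $s\in\mathcal S$ is any point, then the
K\"ahler manifold may be taken to be $B\times Y(s)$. Its K\"ahler form is then
the sum of a multiple of the given form on $B$ and a form on $Y(s)$ invariant
under the stabilizer of $s$ in $\Gamma$.
\end{theorem}

\begin{proof}
Choose pairwise transverse planes $L_1,\dots,L_k\in Gr$, and holomorphic maps
$c_i'$ homotopic to $c_i$. We deform $s_0$ in two steps. First move the $i$th
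plane from $V$ to $L_i$ along any path, leaving the $c_i$ alone. This stays in
$\mathcal S$ because the points $c_i(b)$ are distinct. Next deform each $c_i$
to $c_i'$, leaving the $L_i$ alone. This stays in $\mathcal S$ because the
$\P(L_i)$ are disjoint. We obtain a smooth homotopy $s_t:B\to\mathcal S$ ending
in a holomorphic map $s_1$. If the $c_i$ are null-homotopic, we take the $c_i'$
constant. As $\mathcal S$ is connected, we may then arrange that $s_1$ is the
constant map with value $s$.

By Lemma \ref{forms} of the appendix, there are a $\Gamma$-invariant closed
$2$-form $\Omega$ on $\mathcal U$ and a constant $K$ such that
$K\omega_B+\Omega$ pulls back to a symplectic form $\omega_t$ on each
$s_t^*\,\mathcal U$. These symplectic manifolds are all symplectomorphic, and
$\omega_1$ is K\"ahler. When $s_1$ is constant, $\omega_1$ is the sum of
$K\omega_B$ and the restriction of $\Omega$ to $Y(s)$.

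The form $\omega=\omega_0$ is $G$-invariant. The base and the fibre of
$M_c\to B$ are simply connected, so $M_c$ is too. Hence the action is
Hamiltonian: the Hamiltonian functions of mean zero form an equivariant moment
map.
\end{proof}

The first step of this homotopy moves the plane $V$, so it is not equivariant.
This leaves room for the fixed set to depend on $c$.

\begin{proposition}\label{component}
One component of $(M_c)^T$ is diffeomorphic to $N_c$.
\end{proposition}

\begin{proof}
Let $z\in\P(V)$ be the line of weight $\lambda$. It is an isolated point of
$W^T$, since $\lambda\ne0$ has multiplicity one. In the fibre over $b$, the
proper transform of $Q\times\{z\}$ is the blow-up of $Q$ at the points
$c_i(b)$. These proper transforms form a connected $T$-fixed copy of $N_c$.

It remains to see that there are no other fixed points nearby. Any such point
projects to $Q\times\{z\}$, so it lies over some $(c_i(b),z)$. The exceptional
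fibre there is $\P(T_{c_i(b)}Q\oplus\nu)$, where $\nu$ is the normal space of
$\P(V)$ in $W$ at $z$. The torus acts on the two summands with weights $0$ and
$-\lambda$. Thus the fixed set of the exceptional fibre is the disjoint union
of $\P(T_{c_i(b)}Q)$, which lies in $N_c$, and $\P(\nu)$, which is disjoint
from $N_c$.
\end{proof}

\begin{proposition}\label{circle}
Let $G=S^1$, let $V=\C$ have weight $\pm1$, and let $\omega$ be as in Theorem
\ref{hide}. The action on $M_c$ is semifree. For a suitable sign, $N_c$ is the
minimum of the moment map, and the symplectic quotients at levels just above
the minimum are diffeomorphic to $N_c$.
\end{proposition}

\begin{proof}
Here $W=\P^1$ with its standard rotation. The action is semifree on
$Q\times\P^1$ and on each exceptional fibre $\P(T_qQ\oplus\nu)$, hence on
$M_c$. The component $N_c$ has real codimension two, so it is a local extremum
of the moment map. By the connectedness of the level sets, a local extremum of
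the moment map of a circle action on a closed connected manifold is a global
one. We choose the sign so that it is the minimum. A level set just above the
minimum is equivariantly diffeomorphic to the unit normal circle bundle of
$N_c$, and its quotient is $N_c$.
\end{proof}

\section{Examples of actions which are not $G$-formal}

From now on $Q=\P^1\times\P^1$, with coordinates $(z,w)$ and the product
Fubini--Study metric, and $\Gamma_Q$ is its standard $2$-torus. Let
$u,v\in H^2(Q)$ be dual to the curves $z=\mathrm{const}$ and
$w=\mathrm{const}$.

\subsection{Bundles over $S^4$}
For a smooth map $\gamma:S^4\to C_k(Q)$, write $E_\gamma$ for the bundle
$N_\gamma\to S^4$. It is a closed oriented $8$-manifold. It carries the
pull-backs of $u$ and $v$, the classes $x_1,\dots,x_k$ dual to the exceptional
divisors $D_1,\dots,D_k$, and the pull-back $\sigma$ of the generator of
$H^4(S^4)$.

\begin{lemma}\label{ring}
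The ring $H^\bu(E_\gamma)$ is a free $H^\bu(S^4)$-module on $1,u,v,x_i,uv$.
In it,
$$
u^2=v^2=ux_i=vx_i=0,\qquad x_ix_j=0\ \ (i\ne j),\qquad x_i^2=-uv.
$$
\end{lemma}

\begin{proof}
The first statement is the Leray--Hirsch theorem. The restrictions of $u$ and
$v$ to $D_i$ are pulled back from $H^2(S^4)=0$, so $ux_i=vx_i=0$. The $D_i$ are
disjoint, so $x_ix_j=0$. Finally, $H^4(E_\gamma)$ has basis $\sigma,uv$. The
class $x_i^2+uv$ has zero product with $uv$. Its product with $\sigma$ also
vanishes, because it restricts to zero on the fibre. So it is zero by
Poincar\'e duality.
\end{proof}

Let $H$ be the span of $u,v,x_1,\dots,x_k$, with the intersection form
$a\cdot a'$ of the fibre. Lemma \ref{ring} says that $aa'=(a\cdot a')\,uv$ for
$a,a'\in H$. The pentagons in $H$ are therefore the same for all $\gamma$. For
such a pentagon we put
$$
\Pi_\gamma(a)=\int_{E_\gamma}\langle a\rangle.
$$
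The space $C_k(Q)$ is simply connected, so we need not distinguish based from
free homotopy classes.

\begin{lemma}\label{additive}
For each pentagon $a$ in $H$, the assignment $\gamma\mapsto\Pi_\gamma(a)$ is a
homomorphism $\pi_4(C_k(Q))\to\R$. If $a$ involves only $u,v,x_i,x_j$, then
$\Pi_\gamma(a)=\Pi_{(\gamma_i,\gamma_j)}(a)$.
\end{lemma}

\begin{proof}
Homotopic maps give isomorphic bundles, with the classes $u,v,x_i$
corresponding. So $\Pi_\gamma(a)$ depends only on the homotopy class of
$\gamma$.

Let $S$ be $\R^5$ with two points removed. Choose a smooth map $S\to C_k(Q)$
representing $\gamma$ and $\gamma'$ on small spheres around the two punctures.
On a large sphere it represents $\gamma+\gamma'$. Let $X\to S$ be the
associated bundle. By Leray--Hirsch, $H^{odd}(X)=0$ and $H^4(X)$ injects into
$H^4(E_\gamma)\oplus H^4(E_{\gamma'})$. Hence $a$ is a pentagon in $X$.
Additivity follows by evaluating $\langle a\rangle\in H^8(X)$ on the relation
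$[E_{\gamma+\gamma'}]=[E_\gamma]+[E_{\gamma'}]$.

For the last statement, apply naturality to the blow-down map
$E_\gamma\to E_{(\gamma_i,\gamma_j)}$, which has degree one.
\end{proof}

\subsection{A linking invariant}
Take $k=2$, let $p=(0,0)\in Q$, and consider $\gamma=(g,p)$, where
$g:S^4\to Q\smallsetminus\{p\}$ is smooth. Write $x=x_1$, $y=x_2$ and
$\Pi_g=\Pi_\gamma$. By Lemma \ref{ring},
\begin{equation}\label{pentagon}
a=(a_1,\dots,a_5)=(x+u,\ x+v,\ v-y,\ u-y,\ u)
\end{equation}
is a pentagon. Let $\bar a$ be the pentagon obtained by exchanging $u$ and $v$.

Let $Q'$ be the blow-up of $Q$ at $p$. Then $E_\gamma$ is the fibrewise blow-up
of $S^4\times Q'$ along the graph of $g$. In $Q'$ consider the curves
$$
C_1=\{z=1\},\qquad C_2=\{w=1\},\qquad C_5=\{z=2\},
$$
and the proper transforms $C_3$ of $\{w=0\}$ and $C_4$ of $\{z=0\}$. The
classes of $C_1,\dots,C_5$ are $u,\ v,\ v-y,\ u-y,\ u$. The curves $C_i$ and
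$C_{i+1}$ are disjoint for $i=2,3,4,5$, indices being taken modulo $5$. We
choose Thom forms $\tau_i$ of the $C_i$ with supports so small that
\begin{equation}\label{disjoint}
\tau_2\tau_3=\tau_3\tau_4=\tau_4\tau_5=\tau_5\tau_1=0.
\end{equation}
We also arrange that $\tau_4$ and $\tau_5$ vanish near
$\{\infty\}\times\P^1$, and that $\tau_3$ vanishes near
$\P^1\times\{\infty\}$.

\begin{proposition}\label{linking}
Let $\eta_3,\eta_5$ be $1$-forms on $S^4$ with $d\eta_i=g^*\tau_i$. Then
$$
\Pi_g(a)=-\int_{S^4}g^*\tau_4\wedge\eta_5\wedge\eta_3.
$$
\end{proposition}

\begin{proof}
Let $D=D_1$, with its projection $\pi:D\to S^4$ whose fibre is $\P^1$. Let
$\chi$ be a Thom form of $D$, with compact support in a tubular neighbourhood
$U$. We pull the $\tau_i$ back to $E_\gamma$ and represent \eqref{pentagon} by
$$
\alpha_1=\chi+\tau_1,\quad \alpha_2=\chi+\tau_2,\quad
\alpha_3=\tau_3,\quad \alpha_4=\tau_4,\quad \alpha_5=\tau_5.
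$$
For $i=3,5$, the restriction of $\tau_i$ to $D$ is $d\pi^*\eta_i$. So
$\tau_i=d\rho_i$ on $U$ for some $1$-form $\rho_i$. Since $H^1(D)=0$, we may
change $\rho_i$ by an exact form so that it restricts to $\pi^*\eta_i$ on $D$.

By \eqref{disjoint}, we have $\alpha_2\alpha_3=\tau_3\chi$ and
$\alpha_5\alpha_1=\tau_5\chi$, while $\alpha_3\alpha_4=\alpha_4\alpha_5=0$. We
may therefore take
$$
\xi_2=\rho_3\chi,\qquad \xi_3=\xi_4=0,\qquad \xi_5=\rho_5\chi,
$$
and any primitive $\xi_1$ of $\alpha_1\alpha_2$. Every term of \eqref{Phi}
except one contains $\xi_3$ or $\xi_4$, and we are left with
$$
\Phi=\alpha_4\,\xi_5\,\xi_2=\tau_4\,\rho_5\,\rho_3\,\chi^2.
$$
The form $\tau_4\rho_5\rho_3$ is closed on $U$, again by \eqref{disjoint}.
Hence
$$
\int_{E_\gamma}\Phi=\int_D\pi^*(g^*\tau_4\wedge\eta_5\wedge\eta_3)\wedge\chi.
$$
The integral of $\chi$ over a fibre of $\pi$ is $-1$, which gives the result.
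\end{proof}

We now write down maps for which the integral can be evaluated. Choose smooth
maps $f_3:\R^3\to\P^1$ and $f_2:\R^2\to\P^1$, both equal to $\infty$ outside
the unit ball. We require that on the one-point compactifications $f_3$ have
Hopf invariant one and $f_2$ have degree one. Let $S^4$ bound the ball $D^5$ of
radius $2$ in $\R^3\times\R^2$, and define
$$
g_1(s,t)=(f_3(s),f_2(t)),\qquad g_2(s,t)=(f_2(t),f_3(s)).
$$
At each point of $S^4$, either $|s|>1$ or $|t|>1$. So both maps send $S^4$ into
the wedge $(\P^1\times\{\infty\})\cup(\{\infty\}\times\P^1)$, which misses $p$.
Both are null-homotopic in $Q$, since the same formulas extend them over $D^5$.

\begin{proposition}\label{values}
We have $\Pi_{g_1}(a)=\pm1$ and $\Pi_{g_2}(a)=0$. Likewise,
$\Pi_{g_1}(\bar a)=0$ and $\Pi_{g_2}(\bar a)=\pm1$.
\end{proposition}

\begin{proof}
Let $\bar\tau_4,\bar\tau_5$ be the restrictions of $\tau_4,\tau_5$ to
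$\P^1\times\{\infty\}$, and let $\bar\tau_3$ be the restriction of $\tau_3$ to
$\{\infty\}\times\P^1$. Each has integral one. Checking separately on the open
sets $|s|>1$ and $|t|>1$, we find that on $S^4$
$$
g_1^*\tau_4=f_3^*\bar\tau_4,\qquad g_1^*\tau_5=f_3^*\bar\tau_5,\qquad
g_1^*\tau_3=f_2^*\bar\tau_3.
$$
Take for $\eta_5$ a primitive of $f_3^*\bar\tau_5$ on $\R^3$, and for $\eta_3$
a primitive of $f_2^*\bar\tau_3$ on $\R^2$. The $4$-form
$f_3^*\bar\tau_4\wedge d\eta_5$ vanishes, because it comes from $\R^3$. Stokes'
theorem on $D^5$ then gives
$$
\int_{S^4}f_3^*\bar\tau_4\wedge\eta_5\wedge\eta_3
=\pm\int_{\R^3}f_3^*\bar\tau_4\wedge\eta_5\cdot\int_{\R^2}f_2^*\bar\tau_3.
$$
Here we have used that $D^5$ contains the product of the two unit balls. The
first factor on the right is Whitehead's integral for the Hopf invariant of
$f_3$, and the second is the degree of $f_2$. By Proposition \ref{linking},
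$\Pi_{g_1}(a)=\pm1$.

For $g_2$, the forms $g_2^*\tau_4$ and $g_2^*\tau_5$ come from $\R^2$, and we
may take $\eta_5$ to come from $\R^2$ as well. Then
$g_2^*\tau_4\wedge\eta_5=0$, so $\Pi_{g_2}(a)=0$. The statements for $\bar a$
follow by exchanging $z$ and $w$.
\end{proof}

\subsection{Toric manifolds}
Fix a smooth map $\kappa:\P^2\to S^4$ of degree one. For
$\gamma:S^4\to C_k(Q)$, put $N(\gamma)=N_{\gamma\circ\kappa}$. This is a simply
connected closed $8$-manifold with a map of degree one to $E_\gamma$. Let $h$
be the hyperplane class of $\P^2$. By Lemma \ref{ring} and Leray--Hirsch,
\begin{equation}\label{product}
H^\bu(N(\gamma))\cong\R[h]/(h^3)\otimes H^\bu(X_k)
\end{equation}
as rings, where $X_k$ is the blow-up of $Q$ at $k$ points. By naturality,
$\int_{N(\gamma)}\langle a\rangle=\Pi_\gamma(a)$ for every pentagon $a$ in $H$.

\begin{theorem}\label{main}
There are a toric K\"ahler form on $M=\P^2\times Y_2$ and a semifree circle
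action, Hamiltonian for this form, with the following properties.
\begin{enumerate}
\item The minimum of the moment map is a simply connected $8$-manifold $N$
which is not formal.
\item The symplectic quotients at levels just above the minimum are
diffeomorphic to $N$.
\item The action is not $S^1$-formal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gamma=(g_1,p)$ and $N=N(\gamma)$. By Proposition \ref{values}, $N$ has a
non-zero pentagonal product, so it is not formal.

We apply Theorem \ref{hide} with $B=\P^2$, $c=\gamma\circ\kappa$, $G=S^1$ and
$V=\C$. Both components of $c$ are null-homotopic in $Q$. Now $P=(\P^1)^3$,
and $\mathcal S$ is the space of pairs of distinct points of $P$. Take for $s$
a pair of torus-fixed points. Then $Y(s)=Y_2$, and the stabilizer of $s$
contains the compact torus of $P$. So $M_c$ is symplectomorphic to
$\P^2\times Y_2$ with a toric K\"ahler form, and we transport the action by
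this symplectomorphism. Statements (1) and (2) follow from Proposition
\ref{circle}. Since $H^{odd}(M)=0$, statement (3) follows from Proposition
\ref{fixed}.
\end{proof}

\begin{theorem}\label{allG}
Every non-trivial compact connected Lie group $G$ has an effective Hamiltonian
action on a toric manifold, with a toric K\"ahler form, which is not
$G$-formal.
\end{theorem}

\begin{proof}
Choose a faithful representation $V$ which is a sum of pairwise non-isomorphic
irreducible representations. Let $\lambda$ be a weight of $V$ of greatest
length for a Weyl-invariant inner product. It is non-zero. It is an extreme
weight of every summand in which it occurs, and an extreme weight determines
the summand, so $\lambda$ has multiplicity one.

Apply Theorem \ref{hide} to the map $c$ of the previous proof, with
$s=((q_1,V),(q_2,V))$ for distinct torus-fixed points $q_1,q_2$ of $Q$. Choose
coordinates on $V\oplus\C^m$ adapted to the direct sum. Then $Y(s)$ is the
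blow-up of the toric manifold $Q\times W$ along two disjoint invariant
submanifolds, and the compact torus fixes $s$. So $M_c$ is symplectomorphic to
the toric manifold $\P^2\times Y(s)$ with a toric K\"ahler form. The action is
effective because $G$ acts effectively on $W$. By Proposition \ref{component},
$N$ is a component of $(M_c)^T$. Proposition \ref{fixed} shows that $M_c$ is
not $G$-formal.
\end{proof}

\begin{remark}
No such action exists on a product of projective spaces or on a flag manifold.
These spaces are formal and elliptic and have no odd cohomology, so every
action on them is $G$-formal \cite[Theorem 5.5]{Lil}.
\end{remark}

\section{An Application}

In this section we look more closely at the symplectic quotients. We begin with
the dimension.

\begin{theorem}\label{dimension}
A simply connected compact K\"ahler manifold of dimension $2n$ with a
Hamiltonian circle action having a non-formal regular quotient exists if and
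only if $n\ge5$. For $n\ge5$ the manifold may be taken toric and the quotient
smooth.
\end{theorem}

\begin{proof}
For $n\ge5$, multiply the example of Theorem \ref{main} by $\P^{n-5}$ with the
trivial action. The non-zero pentagonal product of $N$ pulls back to a non-zero
one on $N\times\P^{n-5}$.

Suppose $n\le4$. A regular quotient is a closed oriented orbifold of dimension
at most six, so its rational cohomology satisfies Poincar\'e duality. It has
the same fundamental group as the ambient manifold \cite{Li}. A simply
connected rational Poincar\'e duality space of dimension at most six is formal
\cite{NM}.
\end{proof}

Blowing up more sections produces more linking invariants than the
automorphisms of the cohomology ring can account for.

\begin{theorem}\label{infinite}
Let $M=\P^2\times Y_8$. There are toric K\"ahler forms $\omega_1,\omega_2,\dots$
on $M$, and semifree Hamiltonian circle actions on the $(M,\omega_j)$, whose
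minima $N_j$ have pairwise distinct rational homotopy types. Each $N_j$ is
diffeomorphic to a regular quotient of the corresponding action, and has the
cohomology ring of $\P^2\times X_8$.
\end{theorem}

\begin{proof}
We first construct many classes in $\pi_4(C_8(Q))$. Fix distinct points
$p_1,\dots,p_8\in Q$, and let $Q_i$ be the complement in $Q$ of the points
$p_l$ with $l\ne i$. Let $\iota_1,\iota_2\in\pi_2(Q_i)$ be the classes of the
two factors of $Q$. For $j\ne i$, let $\partial_j\in\pi_3(Q_i)$ be the class of
a small sphere around $p_j$. For $i<j$ and $e=1,2$, define
$\gamma_{ij}^e\in\pi_4(C_8(Q))$ by letting the $i$th point move along the
Whitehead product $[\iota_e,\partial_j]$ while the other points stay fixed.
There are $56$ of these classes. Let $\Lambda$ be the group they generate.

Since $\partial_j$ is null-homotopic in $Q$, every component of every
$\gamma\in\Lambda$ is null-homotopic in $Q$. We apply Theorem \ref{hide} and
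Proposition \ref{circle}, taking for $s$ the eight torus-fixed points of
$(\P^1)^3$. This shows that each $N(\gamma)$, $\gamma\in\Lambda$, is the minimum
and a regular quotient of a semifree Hamiltonian action on $M$, for some toric
K\"ahler form. The cohomology ring is given by \eqref{product}, and the same
description holds over $\mathbb Q$. It remains to show that the $N(\gamma)$
represent infinitely many rational homotopy types.

For $i<j$, let $a_{ij}^1$ and $a_{ij}^2$ be the pentagons $a$ and $\bar a$ of
\eqref{pentagon} with $x=x_i$ and $y=x_j$. By Lemma \ref{additive},
$$
\Psi(\gamma)=\bigl(\Pi_\gamma(a_{ij}^e)\bigr)_{i<j,\ e=1,2}
$$
defines a homomorphism $\Psi:\Lambda\to\R^{56}$. We claim that its image spans
$\R^{56}$.

By Lemma \ref{additive} again, $\Pi_\gamma(a_{ij}^e)$ depends only on the image
of $\gamma$ in $\pi_4(C_2(Q))$ obtained by keeping the $i$th and $j$th points.
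For $\gamma=\gamma_{i'j'}^{e'}$ with $(i',j')\ne(i,j)$, this image is zero.
Indeed, either the moving point is forgotten, or $p_{j'}$ is forgotten and
$\partial_{j'}$ becomes null-homotopic. So the matrix of $\Psi$ is block
diagonal, with $2\times2$ blocks indexed by the pairs $i<j$.

To examine one block, we may assume $p_j=p$, by moving $p_j$ along a path of
automorphisms of $Q$. In $Q\smallsetminus\{p\}\simeq S^2\vee S^2$ we have
$\partial_j=\pm[\iota_1,\iota_2]$. By Hilton's theorem,
$[\iota_1,\partial_j]$ and $[\iota_2,\partial_j]$ form a basis of
$\pi_4(S^2\vee S^2)\otimes\mathbb Q$. By Proposition \ref{values}, the
functionals $g\mapsto\Pi_g(a)$ and $g\mapsto\Pi_g(\bar a)$ on this group are
linearly independent. So each block is invertible, which proves the claim. Thus
$\Psi(\Lambda)$ is a lattice of full rank, and is Zariski dense in $\R^{56}$.

Now suppose that $N(\gamma)$ and $N(\delta)$ have the same rational homotopy
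type. Their de Rham algebras are then joined by quasi-isomorphisms. We obtain a
ring isomorphism $\phi:H^\bu(N(\gamma))\to H^\bu(N(\delta))$ preserving
pentagonal products. For $t,t'\in\R$ and $b,b'\in H$, we have
$$
(th+b)(t'h+b')=tt'h^2+h(tb'+t'b)+(b\cdot b')\,uv.
$$
If this vanishes and both factors are non-zero, then $t=t'=0$. Conversely, each
$b\in H$ is orthogonal to some non-zero $b'\in H$. So $H$ is exactly the set of
classes of degree two which annihilate a non-zero class of degree two. Hence
$\phi$ preserves $H$. It multiplies the intersection form by a scalar, because
$bb'=(b\cdot b')\,uv$. Since $\dim H=10$, the algebraic group $CO(H)$ of such
similitudes has dimension $46$.

The map $\phi$ also acts by a scalar in degree eight. So for some $r\in\R$,
$$
\Psi(\gamma)=r\,\bigl(\Pi_\delta(\phi\,a_{ij}^e)\bigr)_{i<j,\ e=1,2}.
$$
For fixed $\delta$, Lemma \ref{properties}(4) shows that the right side is a
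polynomial map on $\R\times CO(H)$, a variety of dimension $47$. Its image lies
in a proper algebraic subset of $\R^{56}$. Finitely many such subsets cannot
contain $\Psi(\Lambda)$. Therefore infinitely many rational homotopy types
occur.
\end{proof}

\appendix
\section{Symplectic forms on families of blow-ups}

We keep the notation of Section 4. Let $\beta:\mathcal U\to\mathcal S\times P$
be the blow-down map. Let $\omega_P$ be the sum of the K\"ahler form of $Q$ and
the Fubini--Study form of $W$. We write $\omega_P$ also for its pull-back to
$\mathcal U$, which is $\Gamma$-invariant.

\begin{lemma}\label{fibre}
For each compact set $C\subset\mathcal S$, there is a $\Gamma$-invariant closed
real $(1,1)$-form $\Omega$ on $\mathcal U$ whose restriction to $Y(s)$ is
K\"ahler for every $s\in C$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the exceptional divisor of $\beta$. It is the
projectivization of the normal bundle of the centre, and
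$\mathcal O(-\mathcal E)$ restricts to the fibrewise hyperplane bundle on it.
A Hermitian metric on the normal bundle gives a metric on this restriction,
which we extend over $\mathcal U$. Its Chern form is positive on the projective
spaces contracted by $\beta$. Averaging over $\Gamma$, we obtain an invariant
closed real $(1,1)$-form $\theta$ with the same property.

On vectors tangent to $Y(s)$, the form $\omega_P$ is semipositive. Its null
vectors are those of $\ker d\beta$. These are the vectors tangent to the
contracted projective spaces, and $\theta$ is positive on them. The unit
vertical tangent vectors over $C$ form a compact set. Hence
$\Omega=\omega_P+\epsilon\theta$ is positive on all of them when $\epsilon>0$
is small enough.
\end{proof}

\begin{lemma}\label{forms}
Let $(B,\omega_B)$ be a compact K\"ahler manifold, and let
$s_t:B\to\mathcal S$, $0\le t\le1$, be a smooth homotopy. Choose $\Omega$ as in
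Lemma \ref{fibre}, with $C$ the image of the homotopy. For $K$ large enough,
the pull-back $\omega_t$ of $K\omega_B+\Omega$ to $M_t=s_t^*\,\mathcal U$ is
symplectic for every $t$, and the manifolds $(M_t,\omega_t)$ are all
symplectomorphic. If $s_1$ is holomorphic, then $\omega_1$ is K\"ahler for $K$
large enough.
\end{lemma}

\begin{proof}
This is the argument of \cite{Thu}. The pull-back of $\Omega$ is non-degenerate
on the fibres of $M_t\to B$. The $\Omega$-orthogonal complement of the fibres
is therefore a horizontal distribution, and it is also their
$\omega_t$-orthogonal complement, for every $K$. On it, $\omega_t$ is the sum
of $K\omega_B$ and a form independent of $K$. By compactness this is
non-degenerate for large $K$, uniformly in $t$.

If $s_1$ is holomorphic, then $M_1$ is a complex manifold, $\omega_1$ has type
$(1,1)$, and the horizontal distribution is complex. The same estimate shows
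that $\omega_1$ is positive for large $K$.

Finally, the $M_t$ are the fibres of a proper submersion onto $[0,1]$, and the
$\omega_t$ are the restrictions of one closed form on its total space.
Trivializing the submersion, we obtain a path of cohomologous symplectic forms
on $M_0$. Moser's theorem completes the proof.
\end{proof}

\end{document}
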